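\documentclass[11pt]{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title{Nielsen classes of large diameter in finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of Nielsen moves needed to pass between two equivalent
generating tuples of a finite group $G$. For tuples of any fixed length at
least four, this number is known to be $O(\log|G|)$. We prove that for pairs
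it can be a positive power of $|G|$, even among simple groups of one Lie
type: for every prime $p\geq 17$, the group $\PSL_{36}(p)$ has a Nielsen
class of generating pairs of diameter at least $\lfloor (p-1)/10\rfloor$. In
particular, the components of the product replacement graphs of these groups
are not expanders. For solvable groups, we obtain diameters of order at
least $|G|^{1/8}$.
\end{abstract}

\maketitle

The generating $n$-tuples of a finite group $G$ are the vertices of a graph
whose edges are the elementary Nielsen moves, and whose components are the
\emph{Nielsen classes}. The product replacement algorithm \cite{CLMNO} is a
random walk by such moves, and it cannot mix quickly on a class of large
diameter. The problem of estimating these diameters thus goes back to the
early analysis of the algorithm (see \cite{DSC} and the survey \cite{Pak}),
and the basic question is whether they are always bounded by a power of
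$\log|G|$. For each fixed $n\geq 4$ the answer is yes. A.~Lubotzky and
I.~Pak \cite{LP} showed that the classes are expanders whenever $\Aut(F_n)$
has property~(T), and this is now known for $n\geq 4$
\cite{KNO,KKN,Nitsche}. For $n=2$, M.~Asada's congruence subgroup theorem
\cite{Asada} rules out expansion that is uniform over all finite groups. But
the groups supplied by its constructive proof \cite{BER} have order at least
exponential in the index of the given subgroup, so it gives no
superlogarithmic diameter. For pairs in simple groups of bounded rank, the
model case is the question of J.~Bourgain, A.~Gamburd and P.~Sarnak
\cite{BGS} whether the Markoff graphs, which come from pairs in $\SL_2(p)$,
are expanders.

In this paper, we show that no polylogarithmic bound holds for pairs, and
that both this bound and expansion fail among simple groups of bounded rank.
The main result is theorem~\ref{thm:main}, which gives a Nielsen class of
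generating pairs of $\PSL_{36}(p)$ whose diameter is at least
$\lfloor (p-1)/10\rfloor$. As far as we know, these are the first Nielsen
classes shown to have diameter larger than every power of $\log|G|$. They
stand in contrast to the Cayley graphs of the same groups, all of which have
polylogarithmic diameter \cite{BGT,PS}. The proof starts in
section~\ref{sec:monomial} with a family of $3\times 3$ matrices on which
the braid group acts as a Euclidean crystallographic group. Two operations
that preserve this action, induction and convolution, are developed in
sections~\ref{sec:induction} and~\ref{sec:convolution}, and in
section~\ref{sec:simple} we use them to turn the family into generators of
$\SL_{36}(p)$. In section~\ref{sec:commutator} a different choice of
parameter produces many Nielsen classes with a single commutator, and in
section~\ref{sec:solvable} we obtain a much larger exponent for solvable
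groups. We do not decide the diameter question for $n=3$, or for pairs in
$\SL_2(p)$.

Each of our tools has a history. The Euclidean action comes from the Burau
representation at a cube root of unity, and affine braid actions of this
kind are studied in \cite{CM}. The subgroup from which we induce is the one
behind the quartic transformation of the sixth Painlev\'e equation
\cite{MV}. Convolution is N.~Katz's middle convolution \cite{Katz}, in the
matrix form due to M.~Dettweiler and S.~Reiter \cite{DR} and to
H.~V\"olklein \cite{Volklein}; P.~Boalch \cite{Boalch} used it to transport
finite braid orbits from one group to another. The closest earlier work is
that of W.~Chen, A.~Lubotzky and P.~H.~Tiep \cite{CLT}, who used the Burau
representation to construct generating pairs of simple groups on which every
Nielsen move is induced by an automorphism of the group.

\section{Definitions and notation}
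\label{sec:definitions}

A \emph{multiplication} changes a tuple $(g_1,\ldots,g_n)$ by replacing one
entry $g_i$ with $g_ig_j^{\pm1}$ or $g_j^{\pm1}g_i$, where $j\neq i$. An
\emph{elementary move} is a multiplication, the inversion of an entry, or
the interchange of two entries. The \emph{distance} between two tuples is
the least number of elementary moves that carries one to the other, and a
\emph{Nielsen class} consists of all tuples at finite distance from a given
one. The \emph{product replacement graph} of $G$ has the generating
$n$-tuples as vertices, and only the multiplications as edges.

Conjugation of a tuple always means simultaneous conjugation of its entries.
The \emph{product} of a triple $A=(A_1,A_2,A_3)$ is $A_1A_2A_3$. The
\emph{braid moves} on triples are
\[
\sigma_1A=(A_1A_2A_1^{-1},A_1,A_3),\qquad
\sigma_2A=(A_1,A_2A_3A_2^{-1},A_2)
\]
and their inverses. They preserve the product and the subgroup generated,
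and they commute with conjugation. The triples obtained from $A$ by
sequences of braid moves form its \emph{braid orbit}. A triple of matrices
is \emph{irreducible} if its entries have no common invariant subspace other
than zero and the whole space. For a scalar $c$, we write $cA$ for
$(cA_1,cA_2,cA_3)$. All fields will have characteristic different from $2$
and~$3$.

If $s=(s_1,s_2,s_3)$ is a triple of involutions, we call $(s_1s_2,s_2s_3)$
the \emph{pair of $s$}. Our lower bounds all come from the following count.

\begin{lemma}
Let $s$ be a triple of involutions in a group $L$, with pair $(x,y)$.
\begin{enumerate}
\item The pair of any triple in the braid orbit of $s$ is obtained from
$(x,y)$ by multiplications.
\item If the triples obtained from $s$ by at most $r$ braid moves lie in at
most $b$ conjugacy classes under $L$, then the pairs at distance at most $r$
from $(x,y)$ lie in at most $8b$ conjugacy classes under~$L$.
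\end{enumerate}
\label{lem:count}
\end{lemma}

\begin{proof}
The pair of $\sigma_1^{\pm1}s$ is $(x,x^{\pm1}y)$, and the pair of
$\sigma_2^{\pm1}s$ is $(xy^{\mp1},y)$. This proves (1). The other four
multiplications produce $(x,yx^{\pm1})$ and $(y^{\mp1}x,y)$, which are
conjugate to the pairs just listed. So a pair obtained from $(x,y)$ by at
most $r$ multiplications lies in one of at most $b$ conjugacy classes. The
inversions and the interchange generate a group of order $8$, which
normalizes the set of multiplications. Hence any $r$ elementary moves have
the same effect as at most $r$ multiplications followed by one element of
this group, and (2) follows.
\end{proof}

\section{Monomial triples}
\label{sec:monomial}

Let $K$ be a field, let $T$ be the group of diagonal matrices in $\SL_3(K)$,
and let $\pi$ be the permutation matrix of a $3$-cycle. The product of the
three conjugates of $m\in T$ by powers of $\pi$ is the identity. So $T$ is a
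module over the ring $\Z[\omega]$, where $1+\omega+\omega^2=0$, with
$\omega$ acting by $m\mapsto \pi m\pi^{-1}$. When using this structure, we
write $T$ additively.

Fix $q\in K^*$ with $q^2\neq 1$ and $q^3\neq 1$, and put
$\delta=\diag(q,q^{-1},1)$. We write $\M$ for the set of triples
$u=(m_1\pi,m_2\pi,m_3\pi)$, with $m_i\in T$, whose product is $\delta$. The
condition on the product says that $m_1+\omega m_2+\omega^2m_3=\delta$. If
we put $z(u)=m_1-m_2$, it becomes
\begin{equation}
m_2-m_3=\omega\,(z(u)-\delta).
\label{eq:product}
\end{equation}
Every $u\in\M$ is irreducible, since $\delta$ has distinct eigenvalues and
$m_1\pi$ permutes its eigenlines cyclically. Each entry of $u$ has
characteristic polynomial $X^3-1$.

\begin{lemma}
The function $z$ induces a bijection from the $\GL_3(K)$-conjugacy classes
of triples in $\M$ to $T$. The braid moves preserve $\M$, and
\[
z(\sigma_1u)=-\omega z(u),\qquad z(\sigma_2u)=-\omega z(u)-\omega^2\delta .
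\]
\label{lem:z}
\end{lemma}

\begin{proof}
Since $m_1$ and $m_2$ may be chosen freely, $z$ is surjective. By
\eqref{eq:product}, two triples have the same value of $z$ exactly when one
is obtained from the other by adding a common element of $T$ to all three
$m_i$. A matrix conjugating one member of $\M$ to another commutes with
$\delta$, so it is diagonal. Conjugation by a diagonal matrix $D$ adds
$D\pi D^{-1}\pi^{-1}$ to each $m_i$, and every element of $T$ has this form.
This proves the first statement.

The move $\sigma_1$ replaces $(m_1,m_2)$ by $(m_1+\omega(m_2-m_1),m_1)$,
which gives the first formula. The move $\sigma_2$ replaces $(m_2,m_3)$ by
$(m_2+\omega(m_3-m_2),m_2)$, so it adds $\omega(m_2-m_3)$ to $z$. By
\eqref{eq:product}, the new value is
$z+\omega^2(z-\delta)=-\omega z-\omega^2\delta$.
\end{proof}

Thus $\sigma_1$ and $\sigma_2$ act like rotations of order $6$ about the
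points $0$ and $\delta$. We will use the triple $u^0=(\pi,\pi,\pi\delta)$,
for which $z=0$, as a basepoint.

\begin{proposition}
Suppose that $q$ has finite order $h$. Then
\begin{enumerate}
\item The braid orbit of $u^0$ meets exactly $h^2$ conjugacy classes, and
every braid orbit in $\M$ meets at most $6h^2$.
\item The triples obtained from $u^0$ by at most $r$ braid moves lie in at
most $3r^2+3r+1$ conjugacy classes.
\end{enumerate}
\label{prop:growth}
\end{proposition}

\begin{proof}
By lemma~\ref{lem:z}, $\sigma_2\sigma_1^{-1}$ acts on $z$ as translation by
$-\omega^2\delta$. Its conjugates by powers of $\sigma_1$ are the
translations by $\epsilon\delta$, for the six units $\epsilon$ of
$\Z[\omega]$. So the braid moves generate the group of all maps
$z\mapsto\epsilon z+\xi\delta$ with $\epsilon$ a unit and
$\xi\in\Z[\omega]$. The submodule $\Z[\omega]\delta$ consists of the
matrices in $T$ whose diagonal entries are powers of $q$, and has order
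$h^2$. This proves~(1).

A single braid move multiplies $z$ by a unit, and then adds either zero or a
unit multiple of $\delta$. So after at most $r$ moves from $u^0$ we have
$z=\xi\delta$, where $\xi$ is a sum of at most $r$ units. These $\xi$ are
the $3r^2+3r+1$ lattice points of a regular hexagon of side~$r$.
\end{proof}

\section{Induced triples}
\label{sec:induction}

To apply lemma~\ref{lem:count}, we need triples of involutions. Let
\[
W=\langle w_1,w_2,w_3 \;|\; w_1^2=w_2^2=w_3^2=1\rangle,
\]
put $d=w_1w_2w_3$, and let $\Pi$ be the normal closure of $d$. The quotient
$W/\Pi$ is the Klein four-group, with coset representatives $1$, $w_1$,
$w_2$, $w_3$. Put $v_i=w_id^{-1}w_i$, so that
\[
v_1=w_1w_3w_2,\qquad v_2=w_2w_3w_2w_1w_2,\qquad v_3=w_2w_1w_3 .
\]
For $j=1,2$, let $\alpha_j$ be the automorphism of $W$ that carries
$(w_1,w_2,w_3)$ to $\sigma_j(w_1,w_2,w_3)$. It fixes $d$, so it
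preserves~$\Pi$.

\begin{lemma}
The elements $v_1$, $v_2$, $v_3$ are a free basis of $\Pi$, their product is
$d$, and $\alpha_j$ carries $(v_1,v_2,v_3)$ to $\sigma_j(v_1,v_2,v_3)$.
\label{lem:basis}
\end{lemma}

\begin{proof}
Cancellation shows that $v_1v_2v_3=d$. The Reidemeister--Schreier method,
with the representatives above, gives the free basis $w_1w_2w_3$,
$w_2w_3w_1$, $w_3w_1w_2$ of $\Pi$. These elements are $d$, $v_1^{-1}$ and
$v_3^{-1}$, so the $v_i$ are also a basis. The automorphism $\alpha_j$ sends
$w_{j+1}$ to $w_j$, and hence $v_{j+1}$ to $v_j$. If $l$ is the remaining
index, it fixes $w_l$ and hence $v_l$. Since it fixes the product of the
$v_i$, it must send $v_j$ to $v_jv_{j+1}v_j^{-1}$.
\end{proof}

For $u=(u_1,u_2,u_3)\in\M$, let $\rho_u$ be the representation of $\Pi$ that
sends $v_i$ to $u_i$. We write $I(u)$ for the triple of involutions in
$\GL_{12}(K)$ by which $w_1$, $w_2$, $w_3$ act in the representation of $W$
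induced from~$\rho_u$.

\begin{proposition}
For $u\in\M$, the triple $I(u)$ has the following properties.
\begin{enumerate}
\item $I(\sigma_ju)$ is conjugate to $\sigma_jI(u)$.
\item The $(+1)$- and $(-1)$-eigenspaces of each entry have dimension~$6$.
\item The product of $I(u)$ is conjugate to
$\delta\oplus u_1^{-1}\oplus u_2^{-1}\oplus u_3^{-1}$.
\item $I(u)$ is irreducible, and its conjugacy class determines that of~$u$.
\end{enumerate}
\label{prop:induced}
\end{proposition}

\begin{proof}
By lemma~\ref{lem:basis}, $\rho_{\sigma_ju}=\rho_u\circ\alpha_j$. Induction
commutes with composition by an automorphism of $W$ that preserves $\Pi$,
which gives~(1).

The restriction to $\Pi$ of the induced representation is the sum of
$\rho_u$ and its conjugates by $w_1$, $w_2$ and $w_3$. Each $w_i$
interchanges these four summands in pairs, which gives (2). Since
$\rho_u(d)=\delta$ and $w_idw_i=v_i^{-1}$, we have~(3).

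The four summands are irreducible. Since $q^3\neq1$, the summand $\rho_u$ is
the only one on which $d$ has the eigenvalue $q$. So $\rho_u$ is determined
up to isomorphism by $I(u)$, and is not isomorphic to any other summand. As
$W$ permutes the summands transitively, no two of them are isomorphic. A
$W$-invariant subspace is therefore a sum of some of the summands, and so of
none or all of them.
\end{proof}

\section{Convolution}
\label{sec:convolution}

The triples $I(u)$ generate solvable groups. We will now describe an
operation that preserves the braid action but can change the group
completely. Its properties are known \cite{Katz,DR,Volklein,Boalch}. Since
conventions vary, and the case we need is short, we give the proofs.

Let $A$ be a triple in $\GL(V)$, where $V$ is a finite-dimensional vector
space over $K$. A \emph{factorization} of $A$ consists of spaces $U_k$ and
linear maps $e_k\colon U_k\to V$ and $f_k\colon V\to U_k$, for $k=1,2,3$,
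such that $A_k=1+e_kf_k$. It is \emph{minimal} if each $e_k$ is injective
and each $f_k$ is surjective. In that case $U_k$ is identified with the
image of $A_k-1$, so a minimal factorization exists and is unique up to
isomorphisms of the~$U_k$.

Put $U=U_1\oplus U_2\oplus U_3$. The $e_k$ and $f_k$ combine to give maps
$e\colon U\to V$ and $f\colon V\to U$. We call $g=fe$ the \emph{matrix} of
the factorization, and write $g_{jk}=f_je_k$ for its blocks. Put
$a_k=1+g_{kk}$. Then $\det a_k=\det A_k$, so $a_k$ is invertible, and
\begin{equation}
A_ke_k=e_ka_k,\qquad f_kA_k=a_kf_k,\qquad A_k^{-1}=1-e_ka_k^{-1}f_k .
\label{eq:rules}
\end{equation}

Conversely, let $g$ be any block matrix on $U$ for which the $a_k=1+g_{kk}$
are invertible. Writing $p_k$ for the projection of $U$ to $U_k$, define the
triple
\[
R(g)=(1+p_1g,\;1+p_2g,\;1+p_3g)
\]
in $\GL(U)$. It has a \emph{standard} factorization, in which $e$ is the
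identity and $f=g$. Whenever $g$ is the matrix of a factorization of $A$, we
have
\begin{equation}
e\,(1+p_kg)=A_k\,e .
\label{eq:intertwine}
\end{equation}
In particular, if $e$ is an isomorphism then $A$ is conjugate to $R(g)$.

For $\lambda\in K^*$, let $g^\lambda$ be the block matrix obtained from $g$
by multiplying the blocks below the diagonal by $\lambda$, leaving those
above the diagonal alone, and replacing each $g_{kk}=a_k-1$ by
$\lambda a_k-1$. The \emph{convolution} of $A$ is the triple
$C_\lambda(A)=R(g^\lambda)$, where $g$ is the matrix of a minimal
factorization of $A$. Its conjugacy class depends only on $\lambda$ and the
conjugacy class of~$A$.

\begin{lemma}
For $j=1,2$, the triple $C_\lambda(\sigma_jA)$ is conjugate to
$\sigma_jC_\lambda(A)$.
\label{lem:equivariant}
\end{lemma}

\begin{proof}
Put $k=j+1$, and let $l$ be the remaining index. Any factorization of $A$
gives one of $\sigma_jA$, in which
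\[
(e_j',f_j')=(A_je_k,\,f_kA_j^{-1}),\quad (e_k',f_k')=(e_j,f_j),\quad
(e_l',f_l')=(e_l,f_l).
\]
If the original one is minimal, so is the new one. Since
$e_j'=e_k+e_jg_{jk}$, the map $e'$ is an isomorphism whenever $e$ is. By
\eqref{eq:rules}, the new matrix $g'$ has $a_j'=a_k$, $a_k'=a_j$,
$a_l'=a_l$, and
\begin{align*}
g'_{jk}&=g_{kj}a_j^{-1}, & g'_{jl}&=g_{kl}-g_{kj}a_j^{-1}g_{jl}, &
g'_{kl}&=g_{jl},\\
g'_{kj}&=a_jg_{jk}, & g'_{lj}&=g_{lk}+g_{lj}g_{jk}, & g'_{lk}&=g_{lj}.
\end{align*}
Give weight $1$ to the $a_i$ and to the blocks below the diagonal, and
weight $0$ to the blocks above it. The index $l$ lies on the same side of
$j$ as of $k$, so each of these formulas is homogeneous. That is,
$(g')^\lambda=(g^\lambda)'$.

Now apply the same construction to the standard factorization of
$R(g^\lambda)$. It gives a factorization of $\sigma_jR(g^\lambda)$ with
matrix $(g^\lambda)'$, in which $e'$ is an isomorphism. So
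$\sigma_jC_\lambda(A)$ is conjugate to $R((g')^\lambda)$, which is
$C_\lambda(\sigma_jA)$.
\end{proof}

\begin{proposition}
Let $A$ be an irreducible triple in $\GL(V)$ with product $P$, where
$\dim V>1$. Suppose that $\lambda\neq1$ and that $\lambda^{-1}$ is not an
eigenvalue of $P$. Put $B=C_\lambda(A)$, write $Q$ for its product, and let
$c=\dim U-\dim V$. Then
\begin{enumerate}
\item The eigenvalues of $Q$, with multiplicity, are those of $\lambda P$
together with $c$ copies of $\lambda$. The $\lambda$-eigenspace of $Q$ has
dimension~$c$.
\item The image of $B_k-1$ is $U_k$, and $B_k$ acts on it as $\lambda a_k$.
\item $B$ is irreducible. Among triples $A$ satisfying these hypotheses, the
conjugacy class of $B$ determines that of~$A$.
\item If $P^m=1$ and $\lambda^m=1$, where the integer $m$ is nonzero in $K$,
then $Q^m-1$ has square zero, and its rank is the dimension of the fixed
space of~$P$.
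\end{enumerate}
\label{prop:convolution}
\end{proposition}

\begin{proof}
Take a minimal factorization of $A$. The image of $e$ and the kernel of $f$
are invariant under $A$, and the $A_k$ are not all trivial. So $e$ is
surjective and $f$ is injective. Hence $\ker g=\ker e$, and by
\eqref{eq:intertwine}, $A$ is conjugate to the triple that $R(g)$ induces on
$U/\ker g$.

Write $g=S_--S_+$, where $S_+$ is block upper triangular with identity
blocks on the diagonal and $S_-$ is block lower triangular. Then
$g^\lambda=\lambda S_--S_+$. The $k^{th}$ entry of $R(g)$ changes only the
$k^{th}$ component of a vector. So if the product $\widetilde P$ of $R(g)$
sends $x$ to $y$, then
\[
y_k=x_k+\sum_{i\leq k}g_{ki}x_i+\sum_{i>k}g_{ki}y_i .
\]
This says that $\widetilde P=S_+^{-1}S_-$, a formula that goes back to
Killing and Coxeter \cite{Coxeter}. Applying it to $g^\lambda$ shows that
$Q=\lambda\widetilde P$. Put $\bar f=S_+^{-1}f$, which is injective. Then
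$\widetilde P=1+\bar fe$. Since $e\widetilde P=Pe$ and $e$ is surjective, we
also have $P=1+e\bar f$. The fixed space of $\widetilde P$ is $\ker e$,
which has dimension $c$, and $\widetilde P$ acts on $U/\ker e$ as $P$. This
proves~(1).

By (1) and the hypotheses, $1$ is not an eigenvalue of $Q$. So
$g^\lambda=S_+(Q-1)$ is invertible, and the standard factorization of $B$ is
minimal. This gives (2). It also shows that the conjugacy class of $B$
determines $g^\lambda$ up to isomorphisms of the $U_k$. It therefore
determines $g$ in the same sense, and so determines the conjugacy class
of~$A$.

Suppose that $Y$ is a nonzero $B$-invariant subspace of $U$. Put
$X_k=(B_k-1)Y=p_kg^\lambda Y$ and $X=X_1\oplus X_2\oplus X_3$. Then $X$ is a
nonzero subspace of $Y$, so the $(j,k)$ block of $g^\lambda$ carries $X_k$
into $X_j$. The same is then true of $g_{jk}$, and hence
$f_je(X)\subseteq X_j$ for every $j$. It follows that $e(X)$ is invariant
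under $A$. It is nonzero because the $e_k$ are injective, so it is all of
$V$. Thus $U_j=f_j(V)\subseteq X_j$ for every $j$, and $Y=U$. This completes
the proof of~(3).

In the situation of (4), $1+P+\cdots+P^{m-1}=mE$, where $E$ is a projection
onto the fixed space of $P$. We have
\[
Q^m-1=\bar fe\,(1+\widetilde P+\cdots+\widetilde P^{m-1})=m\,\bar fEe .
\]
This has the same rank as $E$, and its square is zero because
$e\bar fE=(P-1)E=0$.
\end{proof}

\section{Generating pairs of simple groups}
\label{sec:simple}

Let $K=\F_p$, with $p\geq5$ prime. Fix $\lambda\in\F_p^*$ with
$\lambda^{24}\neq1$, and define $\M$ using $q=\lambda^2$. For $u\in\M$, put
\[
A=-I(u),\qquad B=-\lambda^{-1}C_\lambda(A),\qquad \Phi(u)=C_\lambda(B).
\]
Let $\zeta$ be a primitive cube root of unity in an extension of $\F_p$. We
claim that the products of these three triples have the following
eigenvalues, with the multiplicities shown in the top row.
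\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
 & 1 & 1 & 4 & 3 & 3 & 6 & 18\\ \hline
A & -\lambda^2 & -\lambda^{-2} & -1 & -\zeta & -\zeta^2 & & \\
B & 1 & \lambda^{-4} & \lambda^{-2} & \zeta\lambda^{-2} &
\zeta^2\lambda^{-2} & -\lambda^{-2} & \\
\Phi(u) & \lambda & \lambda^{-3} & \lambda^{-1} & \zeta\lambda^{-1} &
\zeta^2\lambda^{-1} & -\lambda^{-1} & \lambda
\end{array}
\]
Observe first that since $\lambda^{12}\neq1$, the value $\lambda^{-1}$ does
not occur in the rows for $A$ and $B$. For the same reason, $1$ does not
occur in the row for $A$, and occurs only once in the row for~$B$.

By proposition~\ref{prop:induced}, the row for $A$ is correct, $A$ is
irreducible, and each $A_k$ acts as $-1$ on the $6$-dimensional image of
$A_k-1$. So proposition~\ref{prop:convolution} applies to $A$, with
$\dim U=18$ and $c=6$. Multiplying the resulting eigenvalues by
$(-\lambda^{-1})^3$ gives the row for $B$. By part (2) of that proposition,
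each entry of $C_\lambda(A)$ is diagonalizable, with eigenvalues $-\lambda$
and $1$ of multiplicities $6$ and $12$. Hence $B_k-1$ has rank $12$, and
$B_k$ acts on its image as $-\lambda^{-1}$.

The proposition now applies to $B$, with $\dim U=36$ and $c=18$. It gives
the last row, and shows that $\Phi(u)$ is an irreducible triple of
involutions, each having a $(-1)$-eigenspace of dimension $12$. In
particular, they lie in $\SL_{36}(p)$.

Write $Q$ for the product of $\Phi(u)$, and take $m=3(p-1)$. The product of
$A$ has trivial $m^{th}$ power and no nonzero fixed vector. By part (4) of
the proposition, the product of $B$ has trivial $m^{th}$ power. Its fixed
space is a line, so a second application shows that $Q^m-1$ has rank one and
square zero. That is, $Q^m$ is a transvection.

The next lemma records what we have found.

\begin{lemma}
For each $u\in\M$, $\Phi(u)$ is an irreducible triple of involutions in
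$\SL_{36}(p)$ whose $(-1)$-eigenspaces have dimension $12$. Moreover,
\begin{enumerate}
\item $\Phi(\sigma_ju)$ is conjugate to $\sigma_j\Phi(u)$, and the
$\GL_{36}(p)$-conjugacy class of $\Phi(u)$ determines the conjugacy class
of~$u$.
\item The product $Q$ has six distinct eigenvalues. Among them $\lambda$ has
multiplicity $19$ and an eigenspace of dimension $18$, and $\lambda^{-3}$ is
the only one of multiplicity $1$. The value $-\lambda$ is not an eigenvalue.
\item $Q^{3(p-1)}$ is a transvection.
\end{enumerate}
\label{lem:Phi}
\end{lemma}

\begin{proof}
Multiplication of a triple by a scalar commutes with the braid moves, so (1)
follows from proposition~\ref{prop:induced}, lemma~\ref{lem:equivariant} and
proposition~\ref{prop:convolution}(3). For (2), use the last row of the
table and proposition~\ref{prop:convolution}(1). Any further coincidence
among the entries of that row, or between one of them and $-\lambda$, would
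force $\lambda^8=1$ or $\lambda^{12}=1$. The rest was shown above.
\end{proof}

To identify the group generated, we use two classical results. The first is
a theorem of J.~McLaughlin \cite{McLaughlin}, in the case of a prime field:
if $U$ is a vector space of finite dimension at least $2$ over $\F_p$, with
$p$ odd, then an irreducible subgroup of $\SL(U)$ generated by transvections
is either $\SL(U)$ or the symplectic group of a nondegenerate alternating
form. The second is the Riemann--Hurwitz inequality \cite{Ree}. Define the
index of a permutation of $k$ points to be $k$ minus its number of cycles.
If some permutations generate a transitive group, then their indices and the
index of their product have sum at least $2k-2$.

\begin{proposition}
For each $u\in\M$, the pair of $\Phi(u)$ generates $\SL_{36}(p)$.
\label{prop:generate}
\end{proposition}

\begin{proof}
Write $\Phi(u)=(s_1,s_2,s_3)$, and let $H$ be the group that these
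involutions generate, acting on $U=\F_p^{36}$. We show first that $H$ is
primitive. Suppose that it permutes the summands of a decomposition
$U=Y_1\oplus\cdots\oplus Y_k$ with $k\geq2$. Since $H$ is irreducible, it
permutes them transitively, and each has dimension $36/k$.

Let $t_i$ be the number of pairs of summands interchanged by $s_i$. Each
such pair contributes $36/k$ to the dimension of the $(-1)$-eigenspace of
$s_i$, so $t_i\leq\lfloor k/3\rfloor$. Let $\ell$ be the number of cycles of
$Q$ on the summands. An eigenvector of $Q$ for $\lambda$ is determined by
its components in one summand from each cycle, so $18\leq 36\ell/k$. The
Riemann--Hurwitz inequality says that $t_1+t_2+t_3+(k-\ell)\geq 2k-2$.
Together these give
\[
k/2\;\leq\;\ell\;\leq\;2+3\lfloor k/3\rfloor-k .
\]
The right side is at most $2$, so $k\leq4$. It equals $0$ when $k=2$ and $1$
when $k=4$, so we must have $k=3$ and $\ell=2$. Thus $Q$ interchanges two
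summands, say $Y_1$ and $Y_2$, and preserves $Y_3$. Since $\dim Y_3<18$,
there is an eigenvector $y_1+y_2\in Y_1\oplus Y_2$ for $\lambda$. But then
$y_1-y_2$ is an eigenvector for $-\lambda$, contrary to lemma~\ref{lem:Phi}.

Now let $N$ be the subgroup generated by the transvections in $H$. It is
normal, and is nontrivial by lemma~\ref{lem:Phi}. By Clifford's theorem, $U$
is a semisimple $N$-module whose isotypic components are permuted by $H$.
Since $H$ is primitive there is just one component, so $U$ is a sum of $j$
copies of a simple $N$-module. The rank of $\tau-1$ is then divisible by $j$
for every $\tau\in N$, so $j=1$ and $N$ is irreducible.

Suppose that $N$ is a symplectic group. Its invariant form is unique up to
scalars, so $Q$ multiplies the form by some $\kappa\in\F_p^*$. The map
$\mu\mapsto\kappa/\mu$ then permutes the eigenvalues of $Q$, preserving
multiplicities. By lemma~\ref{lem:Phi} it fixes both $\lambda$ and
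$\lambda^{-3}$. This gives $\lambda^2=\kappa=\lambda^{-6}$, although
$\lambda^8\neq1$. So McLaughlin's theorem shows that $N=H=\SL_{36}(p)$.

Finally, $s_1s_2$ and $s_2s_3$ generate a subgroup of index at most $2$ in
$H$. Since $H$ is perfect, they generate~$H$.
\end{proof}

We write $\gamma(u)$ for the image in $\PSL_{36}(p)$ of the pair of
$\Phi(u)$.

\begin{lemma}
The pairs $\gamma(u)$ and $\gamma(u')$ are conjugate under $\PGL_{36}(p)$ if
and only if $u$ and $u'$ are conjugate.
\label{lem:injective}
\end{lemma}

\begin{proof}
If $u$ and $u'$ are conjugate, so are $s=\Phi(u)$ and $s'=\Phi(u')$, and
hence so are their pairs. For the converse, conjugate $s'$ so that the pairs
of $s$ and $s'$ have the same image in $\PGL_{36}(p)$. Conjugation by the
middle entry of a triple of involutions inverts both members of its pair. By
proposition~\ref{prop:generate}, the image of $s_2s_2'$ therefore
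centralizes $\PSL_{36}(p)$, and so is trivial. It follows that each $s_k'$
is a scalar multiple of $s_k$. Both are involutions, so the scalar is
$\pm1$, and since their $(-1)$-eigenspaces have dimension $12$, it is $1$.
So $s=s'$, and lemma~\ref{lem:Phi}(1) applies.
\end{proof}

\begin{theorem}
Let $p\geq17$ be prime. Then $\PSL_{36}(p)$ has two generating pairs that
are joined by a sequence of multiplications, but whose distance is at least
$\lfloor (p-1)/10\rfloor$.
\label{thm:main}
\end{theorem}

\begin{proof}
Take $\lambda$ to be a primitive root. Since $p\geq17$, the number $p-1$
does not divide $24$, so $\lambda^{24}\neq1$. The order of $q=\lambda^2$ is
$h=(p-1)/2$. We apply lemma~\ref{lem:count} to the image of $\Phi(u^0)$ in
$L=\PGL_{36}(p)$. Its pair is $\gamma(u^0)$, which generates $\PSL_{36}(p)$
by proposition~\ref{prop:generate}.

By proposition~\ref{prop:growth}(1), together with lemmas~\ref{lem:Phi}(1)
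and~\ref{lem:injective}, the pairs obtained from $\gamma(u^0)$ by
multiplications meet at least $h^2$ conjugacy classes under $L$. Put
$r=\lfloor h/5\rfloor-1$. By proposition~\ref{prop:growth}(2), the pairs at
distance at most $r$ from $\gamma(u^0)$ meet at most
\[
8(3r^2+3r+1)<24(r+1)^2<h^2
\]
conjugacy classes. So some pair obtained from $\gamma(u^0)$ by
multiplications lies at distance at least $\lfloor h/5\rfloor$ from it.
\end{proof}

Since $|\PSL_{36}(p)|<p^{1295}$, we obtain:

\begin{corollary}
There is a constant $c>0$ such that for every prime $p\geq 17$, the group
$G=\PSL_{36}(p)$ has a Nielsen class of generating pairs, and a component of
its product replacement graph on pairs, of diameter at least
$c\,|G|^{1/1295}$. No infinite set of these components is a family of
expanders.
\label{coro:expanders}
\end{corollary}

\begin{proof}
The first statement is immediate from theorem~\ref{thm:main}. The components
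have bounded valence and at most $|G|^2$ vertices, so in a family of
expanders their diameters would be $O(\log|G|)$.
\end{proof}

\section{Pairs with the same commutator}
\label{sec:commutator}

The commutator of a pair, up to conjugacy and inversion, is an invariant of
its Nielsen class. D.~McCullough and M.~Wanderley \cite{MW} conjectured that
it is a complete invariant for generating pairs of the groups $\SL_2$ over
finite fields. By giving $\lambda$ small order, we can see how far it is
from complete in higher rank, even when automorphisms of the group are
allowed. Two generating pairs lie in the same \emph{$T$-system} if an
automorphism carries one into the Nielsen class of the other.

\begin{theorem}
Let $p\equiv1\pmod 5$ be prime. Then there are generating pairs $(x,y)$ of
$\SL_{36}(p)$, all having the same commutator $xy^{-1}x^{-1}y$, whose images
in $\PSL_{36}(p)$ lie in at least $(p-1)^2/2400$ different $T$-systems.
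\label{thm:commutator}
\end{theorem}

\begin{proof}
Take $\lambda$ of order $5$, so that $h=5$. Since $3(p-1)$ is prime to $p$,
lemma~\ref{lem:Phi} determines the Jordan form of the product of $\Phi(u)$:
there is one block of size $2$, with eigenvalue $\lambda$, and all other
blocks have size $1$. After conjugating each $\Phi(u)$, we may therefore
assume that they all have the same product $Q$. For $x=s_1s_2$ and
$y=s_2s_3$, we have $xy^{-1}x^{-1}y=(s_1s_2s_3)^2=Q^2$.

By lemmas~\ref{lem:z} and~\ref{lem:injective}, the pairs $\gamma(u)$ lie in
exactly $|T|=(p-1)^2$ conjugacy classes under $\PGL_{36}(p)$. By
proposition~\ref{prop:growth}(1) and lemma~\ref{lem:count}, the Nielsen
class of any one of them meets at most $8\cdot 6h^2=1200$ such classes.
Since $\PGL_{36}(p)$ has index $2$ in $\Aut(\PSL_{36}(p))$, its $T$-system
meets at most $2400$.
\end{proof}

\section{Generating pairs of solvable groups}
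\label{sec:solvable}

In this section we omit the convolutions. The groups are then solvable, and
much smaller in comparison with the diameters.

Take $K=\mathbb{C}$, and let $q$ be a root of unity of order $h\geq5$. Write
$G_h$ for the subgroup of $\GL_{12}(\mathbb{C})$ generated by the pair of
$I(u^0)$. The image of $\rho_{u^0}$ is the metabelian group
$\langle\pi,\delta\rangle$, of order $3h^2$. The image of $\Pi$ in the
induced representation embeds in the product of four copies of this group,
and $W/\Pi$ is abelian of order $4$. So $G_h$ is solvable of derived length
at most $3$, and $|G_h|\leq 4(3h^2)^4=324\,h^8$.

Suppose that $I(u)$ and $I(u')$ have conjugate pairs. Then the corresponding
irreducible representations of $W$ have isomorphic restrictions to the
subgroup $\langle w_1w_2,w_2w_3\rangle$ of index $2$. Inducing back to $W$
shows that $I(u')$ is conjugate to $I(u)$ or to $-I(u)$. The second case
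cannot occur, since by proposition~\ref{prop:induced}(3) the products of
$I(u)$ and $I(u')$ have the eigenvalue $1$ but not the eigenvalue $-1$. So
by proposition~\ref{prop:induced}(4), $u$ and $u'$ are conjugate. The count
in the proof of theorem~\ref{thm:main} now applies without change, with
$L=\GL_{12}(\mathbb{C})$, and we have the following.

\begin{theorem}
For each $h\geq5$, the group $G_h$ is solvable of derived length at most $3$
and has order at most $324\,h^8$. It has two generating pairs that are
joined by a sequence of multiplications, but whose distance is at least
\[
\lfloor h/5\rfloor\;\geq\;\tfrac1{11}\,|G_h|^{1/8}-1 .
\]
\label{thm:solvable}
\end{theorem}

Our count shows that the two pairs remain this far apart when pairs are
taken up to conjugacy. In that form, the derived length cannot be lowered.
For metabelian groups, the stabilizers in $\SL_2(\Z)$ of conjugacy classes
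of generating pairs are congruence subgroups \cite{CD}, so Selberg's
eigenvalue bound gives logarithmic diameter.

Paths of polynomial length have recently been used as certificates of
equivalence for longer tuples in permutation groups \cite{Counting}. For
pairs, such paths need not exist.

\begin{corollary}
For infinitely many $d$, there is a solvable permutation group of degree $d$
having a Nielsen class of generating pairs of diameter at least
$\exp\bigl((1+o(1))\sqrt{(d\log d)/12}\,\bigr)$.
\label{coro:permutation}
\end{corollary}

\begin{proof}
Let $h$ be the product of the primes $\ell\leq X$. The elements of $G_h$ are
monomial matrices whose nonzero entries are $h^{th}$ roots of unity. So
$G_h$ embeds in $(\Z/h)\wr S_{12}$, and hence in the product of the groups
$(\Z/\ell)\wr S_{12}$. This gives a faithful permutation action of degree
$d=12\sum_{\ell\leq X}\ell$. By the prime number theorem, $\log h\sim X$ and
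$d\sim 6X^2/\log X$, so $d\log d\sim 12X^2$. Now apply
theorem~\ref{thm:solvable}.
\end{proof}

\end{document}
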